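\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\allowdisplaybreaks

\begin{document}

\title[Fluctuations of the Vlasov--Fokker--Planck--Dean--Kawasaki equation]{Large Deviations and Gaussian Fluctuations of the Vlasov--Fokker--Planck--Dean--Kawasaki Equation with Square-Root Noise}
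\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Vlasov--Fokker--Planck--Dean--Kawasaki equation reproduces the large deviations and the Gaussian fluctuations of second-order mean-field particle systems. We treat the exact square-root coefficient, finite mass on the whole phase space, every dimension, and every bounded measurable interaction. For compactly supported correlated noise we prove strong existence, pathwise uniqueness and conservation of mass. When the intensity vanishes and the noise becomes white, we prove a full large deviation principle with the particle rate function, and a central limit theorem. The proofs use a logarithmic renormalization, kinetic maximal regularity, and a Lipschitz estimate for the skeleton equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A kinetic equation describes the typical behavior of a large particle system, but says nothing about the deviations from it. Fluctuating kinetic theory adds a noise term in order to recover this information without returning to the particles. Such a model is justified only if it predicts the correct fluctuations, both the small Gaussian ones and the exponentially rare ones.

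In this work we prove that the Vlasov--Fokker--Planck--Dean--Kawasaki (VFPDK) equation does so. The equation is posed on $[0,T]\times\R^{2d}$ and reads
\begin{equation}\label{spde}
 df=\mathscr A(f)\,dt-\sqrt\eps\,\nabla_v\cdot(\sqrt f\circ dW),\qquad f|_{t=0}=f_0,
\end{equation}
where $\eps\in(0,1]$ and
\[
 \mathscr A(f):=\Delta_vf-v\cdot\nabla_xf+\nabla_v\cdot(vf)-\nabla_v\cdot(f\,V\star_x\rho_f),\qquad \rho_f:=\int f\,dv .
\]
With white noise and $\eps=2/N$, it is the formal equation for the empirical measure $\pi_N$ of the particle system
\begin{equation}\label{particles}
 dX_i=V_i\,dt,\qquad dV_i=\frac1N\sum_{j=1}^NV(X_i-X_j)\,dt-V_i\,dt+\sqrt2\,d\beta_i ,
\end{equation}
where the $\beta_i$ are independent Brownian motions. M\"uller, von Renesse and Zimmer \cite{MRZ} showed that the white-noise equation has no solutions other than these empirical measures. A description by densities therefore requires a correlated noise.

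Hao, Wu and Zimmer \cite{HWZ} began the analysis of the correlated equation. They proved well-posedness when $\sqrt f$ is replaced by a regular coefficient. For the square root and $V=0$ they constructed probabilistically weak solutions, without uniqueness or conservation of mass. In \cite[Section 1.3]{HWZ} they state the expectation that motivates the model: as $\eps\to0$ and the noise becomes white, \eqref{spde} should have the same rate function and the same Gaussian limit as \eqref{particles}. Wu's program \cite{Wu} also calls for such results, and lists uniqueness and nonlocal interactions for the square-root equation as open.

We take $W=Q\cW$. Here $\cW$ is a cylindrical Wiener process, and $Q$ is a smoothing contraction of $L^2(\R^{2d})$ whose range consists of functions supported in a ball $B_R$. Two numbers $K$ and $K'$, defined in \eqref{KK}, measure the size of the noise. The basic example is white noise mollified at scales $\delta_x,\delta_v$ and cut off at distance $R$. In this example
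\begin{equation}\label{example}
 K\asymp R^{2d}(\delta_x\delta_v)^{-d},\qquad K'\lesssim K\delta_v^{-2},
\end{equation}
so $K$ is the number of correlation cells.

We now state the main results. In all three, $d\ge1$ is arbitrary and Assumptions \ref{ass-noise} and \ref{ass-data} are in force. In particular, $V$ is only bounded and measurable.

\begin{theorem}[Well-posedness]\label{thm-wp}
Equation \eqref{spde} has a pathwise unique, probabilistically strong renormalized kinetic solution in the sense of Definition \ref{def-sol}. It is nonnegative, belongs to $C([0,T];L^1(\R^{2d}))$, and conserves mass.
\end{theorem}

Next let $Q=Q_\eps$, and hence $R,K,K'$, depend on $\eps$, and let $f^\eps$ be the solution. We say that \emph{the noise becomes white} if $Q_\eps^*\to\Id$ strongly on $L^2(\R^{2d})$ as $\eps\to0$. Let $\mathscr P$ be the space of probability measures on $\R^{2d}$ with the weak topology. For $\mu\in C([0,T];\mathscr P)$ set
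\begin{equation}\label{rate}
 I(\mu):=\inf\Big\{\frac12\int_0^T\!\!\int|h|^2\,d\mu_t\,dt\ :\ \partial_t\mu=\mathscr A(\mu)-\nabla_v\cdot(h\mu)\text{ in }\mathcal D',\ \ \mu_0=f_0\Big\},
\end{equation}
with $\inf\emptyset=\infty$.

\begin{theorem}[Large deviations]\label{thm-ldp}
Suppose that the noise becomes white and that
\begin{equation}\label{scale-ldp}
 \eps\big(\sqrt{KK'}+K\log R\big)\longrightarrow0 .
\end{equation}
Then $(f^\eps)$ satisfies the large deviation principle with speed $1/\eps$ and good rate function $I$, both on $C([0,T];\mathscr P)$ and on
\[
 \X:=L^1([0,T]\times\R^{2d})\cap C([0,T];\mathscr P).
\]
That is, for every Borel subset $A$ of either space,
\[
 -\inf_{A^\circ}I\le\liminf_{\eps\to0}\eps\log\mathbb P(f^\eps\in A)\le\limsup_{\eps\to0}\eps\log\mathbb P(f^\eps\in A)\le-\inf_{\bar A}I .
\]
\end{theorem}

Let $\bar f$ solve $\partial_t\bar f=\mathscr A(\bar f)$ with initial datum $f_0$, and let $\mathscr A'(\bar f)$ be the linearization of $\mathscr A$ at $\bar f$.

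\begin{theorem}[Gaussian fluctuations]\label{thm-clt}
Suppose that the noise becomes white and that
\begin{equation}\label{scale-clt}
 \sqrt\eps\,\big(\sqrt{KK'}+K\log(R/\eps)\big)\longrightarrow0 .
\end{equation}
Then $\eps^{-1/2}(f^\eps-\bar f)$ converges in $L^1(\Omega;C([0,T];H^{-d-3}(\R^{2d})))$ to the Gaussian solution, in the sense of \eqref{dual-def}, of
\begin{equation}\label{ou}
 dY=\mathscr A'(\bar f)Y\,dt-\nabla_v\cdot\big(\bar f^{1/2}\,d\cW\big),\qquad Y_0=0 .
\end{equation}
\end{theorem}

\subsection{New challenges: the kinetic equation vs. the parabolic equation}
For the parabolic Dean--Kawasaki equation on the torus, Fehrman and Gess \cite{FG23,FG24} base the large deviation analysis on the entropy dissipation estimate. It gives compactness, and it gives the regularity needed to renormalize the skeleton equation.

This route meets three obstacles here. First, the dissipation controls only velocity derivatives. Second, the It\^o correction of \eqref{spde} contains $\log f$, which is never integrable for a density of finite mass on the whole space. As explained in \cite{HWZ}, this destroys the moment and entropy estimates. Third, localizing the noise restores the moments, but it makes the variance of the noise depend on $v$ and vanish on an open set. The It\^o correction then contains the discontinuous coefficient $\one_{\{f>0\}}$, and the entropy balance contains a term in $\log f$ with no sign.

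\subsection{Key ideas and technical comments}\

{\bf The moving frame.} We use the characteristics of transport and damping as coordinates. Both terms disappear, and $\nabla_v$ becomes an operator $D$ whose coefficients depend only on time. The square-root noise keeps its form, because the change of variables is unitary on square roots of densities. Convolution then commutes with the linear part of the equation.

{\bf The vacuum set.} We renormalize with convex functions $S_L$ whose derivative rises from $0$ to $1$ between the densities $e^{-2L}$ and $e^{-L}$. Dividing the renormalized equation by $L$ and letting $L\to\infty$, we find that $\one_{\{f>0\}}$ solves an elliptic equation in $v$. It is therefore locally constant in $v$ wherever the noise acts. This cancels the discontinuous term in the $L^1$ comparison.

{\bf An approximate Duhamel formula.} For the same functions $S_L$, the It\^o correction has size $\eps KL$. By conservation of mass, all terms that are not in divergence form have total variation of order $\eps K+(1+\eps K')/L$, up to errors exponentially small in $L$. Kinetic maximal regularity then shows that $f^\eps$ almost satisfies the Duhamel formula without any correction term. Optimizing $L$ gives \eqref{scale-ldp}, and a similar choice gives \eqref{scale-clt}. No gradient bound uniform in $\eps$ is used.

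{\bf The skeleton equation.} We compare two controlled paths through the one-homogeneous convex function $((f_1-f_2)^2+\gamma^2(f_1+f_2)^2)^{1/2}$. Homogeneity makes the computation valid for all distributional solutions. It shows that the solution is a locally Lipschitz function of the $L^2$ control (Theorem \ref{thm-skeleton}). For this reason the lower bound in Theorem \ref{thm-ldp} holds at every path.

{\bf Scope of the results.} Our noise has compact support for each fixed $\eps$, and the support exhausts phase space as $\eps\to0$. The hypothesis of \cite{HWZ} instead forces the variance to be independent of $v$. Theorem \ref{thm-wp} makes no statement about that class. We do not treat unbounded kernels, and we do not claim that \eqref{scale-ldp} or \eqref{scale-clt} is optimal.

\subsection{Consistency with second-order mean-field systems}
Let $V=-\nabla\Psi$, where $\Psi\ge0$ is $C^2$ with bounded first and second derivatives. Let the initial configurations be deterministic and converge to $f_0$, which has finite energy. Duong, Peletier and Zimmer \cite{DPZ} proved that $\pi_N$ then satisfies the large deviation principle on $C([0,T];\mathscr P)$ with speed $N$ and rate function $I/2$. Since $\eps=2/N$, this is exactly the principle in Theorem \ref{thm-ldp}. Likewise, \eqref{ou} is the linear equation that governs the limit of $\sqrt{N/2}\,(\pi_N-\bar f)$; see \cite{BD,HZZ} for central limit theorems for kinetic particle systems. Its initial value is zero here because $f_0$ is deterministic.

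In the example \eqref{example}, condition \eqref{scale-ldp} holds when $N/K\gg\delta_v^{-1}+\log R$. Thus any spatial correlation length with $N\delta_x^d\to\infty$ is allowed, provided that $\delta_v\to0$ and $R\to\infty$ slowly enough.

\subsection{Comments on the literature}\

{\bf Conservative SPDEs.} The renormalized kinetic framework for square-root noise, and the cancellation behind the $L^1$ comparison, are due to Fehrman and Gess \cite{FG24}. Their whole-space theory \cite{FG25} concerns densities close to a positive constant. Interactions were added in \cite{WWZ}. Fehrman \cite{F} identified the coefficient $\one_{\{f>0\}}$ for non-stationary noise. He controlled it through the logarithmic correction, for nondegenerate noise on a bounded domain. Lemma \ref{lem-vacuum} uses the same mechanism in a setting where the noise degenerates. We compare truncations instead of kinetic functions, as in the deterministic theory of Blanchard and Murat \cite{BM}.

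{\bf Fluctuations of conservative SPDEs.} In the parabolic case, large deviations were proved in \cite{FG23,DFG}, and with singular interactions in \cite{JSW,J}. Central limit theorems were proved in \cite{DFG,CF}. In dimension $2d$, the scaling of \cite{FG23} would read $\eps\delta^{-2d-2}\to0$. For $\delta_x=\delta_v=\delta$ and slowly growing $R$, \eqref{scale-ldp} requires only $\eps\delta^{-2d-1}\to0$. We know of no earlier proof of a large deviation principle or a central limit theorem for the correlated VFPDK equation.

{\bf Kinetic estimates.} The moving frame is classical \cite{C}, and the same characteristics are frozen in \cite{HWZ}. Maximal regularity in $L^2$ for kinetic operators is also known \cite{Bo}; we prove the versions that we need. Obtaining compactness by applying kinetic semigroup estimates to a truncation of the solution is an idea of \cite{HWZ}. The computation in Theorem \ref{thm-skeleton} is modeled on the relative entropy estimate for Fokker--Planck equations with different drifts \cite{BRS}.

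\subsection{Structure of the paper}
Section \ref{sec-2} contains the assumptions and the solution concept. Section \ref{sec-3} proves uniqueness, and Section \ref{sec-4} collects the semigroup estimates. Sections \ref{sec-5} and \ref{sec-6} construct the solution. Section \ref{sec-7} proves the approximate Duhamel formula. Theorems \ref{thm-ldp} and \ref{thm-clt} are deduced from it in Sections \ref{sec-8} and \ref{sec-9}.

\section{Preliminaries}\label{sec-2}

\subsection{Notations}
We write $z=(x,v)$ and $\cO=[0,T]\times\R^{2d}$. The norm of $L^p(\R^{2d})$ is $\|\cdot\|_p$, and $\langle\cdot,\cdot\rangle$ is the pairing on $\R^{2d}$. We abbreviate $L^j_tL^p=L^j(0,T;L^p)$ and $C_tE=C([0,T];E)$. Put $m=d+3$, so that finite measures on $\R^{2d}$ embed in $H^{2-m}$, and let
\[
 \B_j:=L^j_tL^1\cap C_tH^{-m},\qquad j=1,2 .
\]
The $H^{-m}$ norm induces the weak topology on $\mathscr P$. Hence the norm of $\B_2$ induces the natural Polish topology on $\X$. All filtrations satisfy the usual conditions.

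Constants $c,C$ depend only on $d,T,\|V\|_\infty$ and $f_0$. Constants $C_*$ may also depend on $\eps$ and $Q$.

\subsection{The correlated noise}
Let $(\mathsf e_k)$ be an orthonormal basis of $L^2(\R^{2d})$, let $B=(B^k)$ be independent $d$-dimensional Brownian motions, and let $\cW=\sum_k\mathsf e_kB^k$.

\begin{assumption}\label{ass-noise}
$Q$ is an integral operator on $L^2(\R^{2d})$ with $\|Q\|\le1$ and with kernel in $C_c^\infty(B_R\times\R^{2d})$, where $R\ge2$.
\end{assumption}

Thus $W=\sum_ke_kB^k$ with $e_k=Q\mathsf e_k$. The functions
\[
 F_1=\sum_ke_k^2,\qquad F_2=\sum_ke_k\nabla_ve_k=\tfrac12\nabla_vF_1,\qquad F_3=\sum_k|\nabla_ve_k|^2
\]
are smooth and supported in $B_R$. We set
\begin{equation}\label{KK}
 K:=1+R^{2d}\sum_{j=0}^2\|\nabla_v^jF_1\|_\infty,\qquad K':=R^{2d}\|F_3\|_\infty .
\end{equation}
The example \eqref{example} is $Qh=\vartheta(\cdot/R)\,(\eta_\delta*h)$. Here $\eta_\delta$ is a standard mollifier with scales $\delta_x,\delta_v\le1$, and $\vartheta\in C_c^\infty(B_1;[0,1])$ satisfies $\vartheta(0)=1$. This noise becomes white when $\delta_x,\delta_v\to0$ and $R\to\infty$. Projections onto finitely many elements of a basis of test functions are also allowed.

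\subsection{Assumptions: initial data and interaction kernels}
\begin{assumption}\label{ass-data}
The kernel $V:\R^d\to\R^d$ is bounded and Borel measurable. The initial datum $f_0\in L^2(\R^{2d})$ is a deterministic probability density with $\int|z|f_0\,dz<\infty$.
\end{assumption}

\subsection{The moving frame}
Define
\[
 \theta_t(x,v)=(x+(1-e^{-t})v,\ e^{-t}v),\qquad D=D_t=e^t\nabla_v-(e^t-1)\nabla_x,\qquad U_th=e^{-dt/2}\,h\circ\theta_t .
\]
Then $(\nabla_vh)\circ\theta_t=D_t(h\circ\theta_t)$. Since $\det\theta_t=e^{-dt}$, the operator $U_t$ is unitary on $L^2$. Put $\tilde f_t=e^{-dt}f_t\circ\theta_t$ and $\tilde e_k=U_te_k$. The chain rule turns \eqref{spde} into
\begin{equation}\label{frame}
 d\tilde f=D\cdot\big(D\tilde f-\tilde f\,b[\tilde f]\big)dt-\sqrt\eps\sum_kD\big(\tilde f^{1/2}\tilde e_k\big)\circ dB^k,
\end{equation}
where $b[h]_t=V_t*h_t$ and $V_t(z)=V(x+(1-e^{-t})v)$. We have
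\[
 D\cdot b[h]=0,\qquad \|b[h]_t\|_\infty\le\|V\|_\infty\|h_t\|_1 .
\]
The functions $F_i$ become $\tilde F_i=e^{-dt}F_i\circ\theta_t$. They are supported in $B_{R_*}$, where $R_*=3e^TR$, and $\tilde F_2=\frac12D\tilde F_1$. The bounds expressed by \eqref{KK} hold for them with $D$ in place of $\nabla_v$.

The map $f\mapsto\tilde f$ is a homeomorphism of each path space in Theorems \ref{thm-wp}--\ref{thm-clt}. \emph{From now on we work in the moving frame and drop the tildes.}

\subsection{Definitions of solutions}
We begin with a chain rule. Consider an adapted process $w$ with $w_0\in L^2$ such that, in the sense of distributions and for all $t$,
\begin{equation}\label{w-eq}
 dw=(D\cdot G+G_0)\,dt+\sum_kH_k\cdot dB^k+d\mu .
\end{equation}
We assume that $w,Dw,G,G_0$ and $|H|=(\sum_k|H_k|^2)^{1/2}$ are progressively measurable and belong to $L^2(\cO)$ almost surely. The term $\mu$ is a random finite signed measure on $\cO$.

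\begin{lemma}\label{lem-chain}
Let $\Gamma\in C^2(\R)$, with $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''$ bounded. Suppose that either \textup{(a)} $\mu=0$, or \textup{(b)} $w\in C_tL^1$ and $\Gamma'$ is bounded. Then
\[
 \int\Gamma(w)\,dz\,\Big|_0^t=\int_0^t\!\!\int\Big[\Gamma'(w)G_0+\Gamma''(w)\big(\tfrac12|H|^2-Dw\cdot G\big)\Big]+\sum_k\int_0^t\langle\Gamma'(w),H_k\rangle\cdot dB^k+\mathsf r_t .
\]
In case \textup{(b)}, $|\mathsf r_t|\le\|\Gamma'\|_\infty|\mu|(\cO)$. In case \textup{(a)}, $\mathsf r=0$ and $w\in C_tL^2$. In case \textup{(a)} the formula also holds without integration in $z$, in the sense of distributions, with the additional term $D\cdot(\Gamma'(w)G)\,dt$.
\end{lemma}

\begin{proof}
Let $\eta_\kappa$ be an even mollifier on $\R^{2d}$. It commutes with $D$. In case (b), $\mu$ has no atoms in time, because the other terms of \eqref{w-eq} are continuous. So $w^\kappa=\eta_\kappa*w$ is a continuous semimartingale in every Sobolev space $H^j$. It\^o's formula gives the identities for $w^\kappa$, with $\mathsf r_t=\int_{[0,t]\times\R^{2d}}\eta_\kappa*\Gamma'(w^\kappa)\,d\mu$.

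In case (a), apply It\^o's formula to $\|w^\kappa-w^{\kappa'}\|_2^2$. After stopping, the Burkholder--Davis--Gundy inequality shows that $w^\kappa\to w$ in $C_tL^2$ in probability. In case (b), $w^\kappa\to w$ in $C_tL^1$. In both cases $\Gamma(w^\kappa)$ converges in $C_tL^1$, $\Gamma'(w^\kappa)$ converges in $C_tL^2$, and $\Gamma''(w^\kappa)$ converges boundedly in measure. The mollifications of $Dw,G,G_0,H$ converge in $L^2(\cO)$. Hence every term other than $\mathsf r$ converges, and the bound on $\mathsf r$ is preserved.
\end{proof}

A \emph{drift} is a progressively measurable vector field $b$ with $|b|\le\|V\|_\infty$ and $D\cdot b=0$. Note that $\int b\cdot Dh\,dz=0$ whenever $h,Dh\in L^1$. For a drift $b$ and a smooth coefficient $\sigma$ in place of the square root, the It\^o form of \eqref{frame} is
\begin{equation}\label{ito}
 df=D\cdot\Big[Df-bf+\frac\eps2\big(F_1\sigma'(f)^2Df+F_2(\sigma\sigma')(f)\big)\Big]dt-\sqrt\eps\sum_kD(\sigma(f)e_k)\cdot dB^k .
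\end{equation}
For this equation the terms containing $F_1$ cancel in the chain rule:
\begin{equation}\label{cancel}
 \tfrac12|H|^2-Df\cdot G=-|Df|^2+f\,b\cdot Df+\frac\eps2\big((\sigma\sigma')(f)\,F_2\cdot Df+F_3\sigma(f)^2\big).
\end{equation}

For $a\ge0$, let $\mathscr S_a$ be the set of smooth functions $S$ with $S(0)=S'(0)=0$ and $S''\in C_c^\infty((a,\infty))$. For $S\in\mathscr S_a$ put
\[
 \Lambda_S(\zeta)=\int_0^\zeta\frac{S'(r)}r\,dr,\qquad\Theta_S(\zeta)=\int_0^\zeta\frac{S'(r)}{2\sqrt r}\,dr,\qquad\Xi_S(\zeta)=\int_0^\zeta S''(r)\sqrt r\,dr .
\]
Then
\begin{equation}\label{noise-split}
 S'(f)\,D(\sqrt f\,e_k)=D\big(\Theta_S(f)e_k\big)+\Xi_S(f)\,De_k .
\end{equation}
Suppose that $\sigma(\zeta)=\sqrt\zeta$ for $\zeta>a$. Then Lemma \ref{lem-chain} and \eqref{cancel} give
\begin{equation}\label{renorm}
\begin{split}
 dS(f)={}&D\cdot\Big[DS(f)-bS(f)+\frac\eps8F_1D\Lambda_S(f)+\frac\eps2F_2S'(f)\Big]dt-dp_S\\
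 &+\Big[\frac\eps2F_3\,fS''(f)-\frac\eps4(D\cdot F_2)\,S'(f)\Big]dt-\sqrt\eps\sum_kS'(f)\,D(\sqrt f\,e_k)\cdot dB^k ,
\end{split}
\end{equation}
where $p_S=\int S''(\zeta)\,p(\cdot,d\zeta)$ and $p=\delta_{f=\zeta}|Df|^2$. As in \cite{FG24,HWZ}, we relax the last identity to an inequality.

\begin{definition}\label{def-sol}
Let $a\ge0$ and let $b$ be a drift. An adapted process $f$ is a \emph{solution above level $a$ with drift $b$} if the following hold almost surely.
\begin{enumerate}
\item $f\in C_tL^1$, $f|_{t=0}=f_0$, and every $f_t$ is a probability density.
\item $f\in L^2(\cO)$ and $Df\in L^1(\cO)\cap L^2(\cO)$.
\item There is a random Radon measure $p\ge\delta_{f=\zeta}|Df|^2$ on $\cO\times(0,\infty)$ such that, for every $S\in\mathscr S_a$ and $\varphi\in C_c^\infty(\R^{2d})$, identity \eqref{renorm} tested with $\varphi$ holds on every interval $[0,t]$.
\end{enumerate}
A \emph{renormalized kinetic solution} of \eqref{spde} is a solution above level $0$ with drift $b[f]$.
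\end{definition}

We shall use one family of renormalizations. Fix a smooth function $\phi$ with $0\le\phi'\le2$, $\phi=0$ on $(-\infty,-2]$ and $\phi=1$ on $[-1,\infty)$. For $L\ge1$ define $S_L$ by $S_L(0)=0$ and
\[
 S_L'(\zeta)=\phi(L^{-1}\log\zeta).
\]
Then $S_L\in\mathscr S_a$ for $a<e^{-2L}$. We write $\Lambda_L,\Theta_L,\Xi_L,p_L$ for the associated objects. Directly from the definitions,
\begin{equation}\label{cutoff}
\begin{gathered}
 0\le\zeta S_L''\le\frac2L,\qquad 0\le\zeta-S_L\le\zeta\wedge e^{-L},\qquad0\le\Lambda_L\le2L+\log_+\zeta,\\
 0\le\sqrt\zeta-\Theta_L\le e^{-L/2},\qquad0\le\Xi_L\le e^{-L/2}.
\end{gathered}
\end{equation}

\section{The uniqueness of the SPDE}\label{sec-3}

The discontinuous part of the It\^o correction enters through the quantity
\[
 \cV_L(f,f'):=\int_0^T\Big|\int(D\cdot F_2)\,\big|S_L'(f)-S_L'(f')\big|\,dz\Big|\,dt\le CK .
\]
For fixed $L$ it is a continuous function of the nonnegative pair $(f,f')\in L^1(\cO)^2$.

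\begin{lemma}\label{lem-balance}
Let $f$ be a solution above level $a<e^{-2L}$. Then
\[
 p_L(\cO)\le\|f_T\wedge e^{-L}\|_1+\frac{C\eps K'}L+\frac\eps4\cV_L(f,0)+|\mathsf M_L|,\qquad\text{where }\ \E\,\mathsf M_L^2\le C\eps K'R^{2d}e^{-L}.
\]
\end{lemma}

\begin{proof}
Test \eqref{renorm} with cutoffs that equal one on $B_{R_*}$ and increase to one. Since $S_L(f)\in L^1(\cO)$, the divergence terms disappear in the limit. By \eqref{noise-split},
\[
 \int S_L(f_T)+p_L(\cO)=\int S_L(f_0)+\int_\cO\Big[\frac\eps2F_3fS_L''(f)-\frac\eps4(D\cdot F_2)S_L'(f)\Big]-\mathsf M_L ,
\]
where $\mathsf M_L=\sqrt\eps\sum_k\int_0^T\langle\Xi_L(f),De_k\rangle\cdot dB^k$. Conservation of mass gives
\[
 \int S_L(f_0)\le1\le\int S_L(f_T)+\|f_T\wedge e^{-L}\|_1 .
\]
The remaining bounds follow from \eqref{cutoff} and from $\sum_k|\langle\Xi_L(f),De_k\rangle|^2\le e^{-L}|B_{R_*}|\,\|F_3\|_1$.
\end{proof}

\begin{proposition}\label{prop-compare}
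For $i=1,2$, let $f_i$ be a solution above level $a<e^{-2L}$ with drift $b_i$, both driven by $B$. Then, almost surely for all $t$,
\begin{equation}\label{compare}
 \|f_1(t)-f_2(t)\|_1\le X_L+\int_0^t\|b_1-b_2\|_\infty\|Df_2\|_1\,ds ,
\end{equation}
where $X_L\ge0$ is a random variable with
\begin{equation}\label{XL}
 \E X_L\le\frac{C_*}L+C_*\,\E\Big[\cV_L(f_1,f_2)+\sum_{i=1}^2\Big(\cV_L(f_i,0)+\sup_t\|f_i(t)\wedge e^{-L}\|_1\Big)\Big].
\end{equation}
\end{proposition}

\begin{proof}
Write $S=S_L$ and
\[
 u_i=S(f_i),\quad w=u_1-u_2,\quad\psi_i=S'(f_i),\quad\beta_i=\psi_i\sqrt{f_i},\quad c_i=\tfrac12(f_i\vee e^{-2L})^{-1/2}.
\]
By \eqref{renorm}, $w$ satisfies \eqref{w-eq} with $w_0=0$, $\mu=p_{2,L}-p_{1,L}$ and
\begin{align*}
 G&=Dw+\frac\eps2F_1(c_1^2Du_1-c_2^2Du_2)+\frac\eps2F_2(\psi_1-\psi_2),\\
 G_0&=-b_1\cdot Dw-(b_1-b_2)\cdot Du_2-\frac\eps4(D\cdot F_2)(\psi_1-\psi_2)+\frac\eps2F_3\big(f_1S''(f_1)-f_2S''(f_2)\big),\\
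 H_k&=-\sqrt\eps\,\big[e_k(c_1Du_1-c_2Du_2)+(\beta_1-\beta_2)De_k\big].
\end{align*}
For $\gamma\in(0,1)$ choose an even function $\Gamma$ with $0\le\Gamma''\le2/\gamma$ and $\Gamma'=\operatorname{sgn}$ outside $[-\gamma,\gamma]$. Then $|w|\Gamma''(w)\le2\cdot\one_{\{0<|w|\le\gamma\}}$. We apply Lemma \ref{lem-chain}(b) and let $\gamma\to0$. Below, $C_L$ may depend on $L$, $\eps$ and $Q$.

{\bf The second-order terms.} Expanding the square gives
\begin{align*}
 \tfrac12|H|^2-Dw\cdot G={}&-|Dw|^2+\frac\eps2F_1(c_1-c_2)^2Du_1\cdot Du_2+\frac\eps2F_3(\beta_1-\beta_2)^2\\
 &+\eps(\beta_1-\beta_2)F_2\cdot(c_1Du_1-c_2Du_2)-\frac\eps2(\psi_1-\psi_2)F_2\cdot Dw .
\end{align*}
This expression is symmetric in the two solutions, so consider a point where $f_2\le f_1$. Convexity gives $\psi_2(f_1-f_2)\le w$, and hence $|c_1-c_2||Du_2|\le C_L|w||Df_2|$. The functions $(S')^2$ and $\zeta(S')^2$ are nondecreasing, and their derivatives are at most $C_LS'$. Therefore
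\[
 (\psi_1-\psi_2)^2+(\beta_1-\beta_2)^2\le(\psi_1^2-\psi_2^2)+(\beta_1^2-\beta_2^2)\le C_L|w| .
\]
Write $c_1Du_1-c_2Du_2=c_1Dw+(c_1-c_2)Du_2$, and absorb the terms containing $Dw$ by Young's inequality. On $\{|w|\le1\}$ we obtain
\[
 \tfrac12|H|^2-Dw\cdot G\le C_L|w|\big(\one_{B_{R_*}}+|Df_1|^2+|Df_2|^2\big).
\]
By dominated convergence, the contribution of these terms has nonpositive upper limit as $\gamma\to0$, uniformly in $t$.

{\bf The martingale term.} Decompose $H_k$ by \eqref{noise-split}. We have $|\Theta_L(f_1)-\Theta_L(f_2)|\le C_L|w|$. After an integration by parts, the martingale containing $\Theta_L$ therefore has quadratic variation at most
\[
 C_L\int_\cO\one_{\{0<|w|\le\gamma\}}|Dw|^2\longrightarrow0 .
\]
The martingale containing $\Xi_L$ converges to a martingale with quadratic variation at most $C_*e^{-L}$. Both limits are uniform in $t$, in probability.

{\bf The remaining terms.} We have $\int\Gamma'(w)\,b_1\cdot Dw=\int b_1\cdot D\Gamma(w)=0$. Since $|Du_2|\le|Df_2|$, the second term of $G_0$ gives the integral in \eqref{compare}. Both $S$ and $S'$ are nondecreasing, and $w=0$ implies $\psi_1=\psi_2$. Hence $\operatorname{sgn}(w)(\psi_1-\psi_2)=|\psi_1-\psi_2|$, and the third term contributes at most $\frac\eps4\cV_L(f_1,f_2)$ in the limit. The fourth contributes at most $C_*/L$. The remainder $\mathsf r_t$ is bounded by Lemma \ref{lem-balance}.

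Finally, $\|f_1-f_2\|_1\le\|w\|_1+\sum_i\|f_i\wedge e^{-L}\|_1$ by \eqref{cutoff}. Collecting the terms proves the proposition.
\end{proof}

The next lemma removes $\cV_L$. It applies in particular to solutions above level $0$, by taking constant sequences.

\begin{lemma}\label{lem-vacuum}
Let $f,f'$ be random elements of $L^1(\cO)$. Suppose that each is the limit in law of solutions above levels $a_n\to0$, with arbitrary drifts. Then $\E\cV_L(f,f')+\E\cV_L(f,0)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $f_n$ be the solutions approximating $f$. Let $\varphi\in C_c^\infty((0,T)\times\R^{2d})$ be a product of a function of $t$ and a function of $z$. For $a_n<e^{-2L}$, test the identity \eqref{renorm} for $S_L(f_n)$ with $\varphi$. Use \eqref{noise-split} and move all derivatives onto $\varphi$. By \eqref{cutoff} and Lemma \ref{lem-balance}, every term except the one containing $\Lambda_L$ is bounded in $L^1(\Omega)$, uniformly in $n$ and $L$. So that term is bounded too. Since $\Lambda_L$ is Lipschitz, we may let $n\to\infty$ and obtain
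\[
 \sup_{L\ge1}\E\Big|\int_\cO\Lambda_L(f)\,D\cdot(F_1D\varphi)\Big|<\infty .
\]
Now $L^{-1}\Lambda_L(\zeta)\le2+\zeta$, and $L^{-1}\Lambda_L(\zeta)\to\one_{\{\zeta>0\}}\int_{-2}^0\phi$. Dividing by $L$ and using countably many $\varphi$, we find that almost surely
\[
 D\cdot\big(F_1D\one_{\{f>0\}}\big)=0\quad\text{in }\mathcal D' .
\]

Return to the original variables for the rest of the proof. For almost every $(t,x)$, the function $\one_{\{f(t,x,\cdot)>0\}}$ solves $\nabla_v\cdot(F_1\nabla_v\,\cdot)=0$ on $\R^d$. By interior elliptic regularity it agrees almost everywhere with a smooth function on the open set $\{F_1(x,\cdot)>0\}$. It takes only the values $0$ and $1$, so it is constant on each connected component. The same holds for $f'$. On this open set, $|\one_{\{f>0\}}-\one_{\{f'>0\}}|$ is thus the indicator of a union $A$ of components.

Since $F_1\ge0$, we have $\nabla_vF_1=0$ on $\{F_1=0\}$, and this set contains $\partial A$. Therefore $\one_A\nabla_vF_1$ is a compactly supported Lipschitz vector field. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. It follows that $\Delta_vF_1=0$ almost everywhere on $\{F_1=0\}$, and that
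\[
 \int\big|\one_{\{f>0\}}-\one_{\{f'>0\}}\big|\,\Delta_vF_1\,dv=\int\nabla_v\cdot(\one_A\nabla_vF_1)\,dv=0 .
\]
The same argument applies with $0$ in place of $f'$. Since $S_L'(\zeta)\to\one_{\{\zeta>0\}}$ and $\nabla_v\cdot F_2=\frac12\Delta_vF_1$, dominated convergence completes the proof.
\end{proof}

\begin{theorem}\label{thm-unique}
Two renormalized kinetic solutions of \eqref{spde} on the same stochastic basis, driven by the same $B$, coincide almost surely.
\end{theorem}

\begin{proof}
We have $\|b[f_1]-b[f_2]\|_\infty\le\|V\|_\infty\|f_1-f_2\|_1$. By \eqref{compare} and Gronwall's inequality,
\[
 \sup_t\|f_1-f_2\|_1\le X_L\exp\big(\|V\|_\infty\|Df_2\|_{L^1(\cO)}\big).
\]
Each path is compact in $L^1$, so $\sup_t\|f_i\wedge e^{-L}\|_1\to0$ boundedly. By \eqref{XL} and Lemma \ref{lem-vacuum}, $\E X_L\to0$.
\end{proof}

\section{Kinetic semigroup estimates}\label{sec-4}

The symbol of $D_r$ is $ia_r(\xi)$, where $a_r(\xi)=\xi_x+e^r(\xi_v-\xi_x)$. The evolution $P_{s,t}$ generated by $D\cdot D$ is convolution with the centered Gaussian density $q_{s,t}$ whose characteristic function is $\exp(-\int_s^t|a_r(\xi)|^2dr)$.

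We have $a_r=a_s+(e^r-e^s)(\xi_v-\xi_x)$. Moreover $\int_0^\ell|a+\tau a'|^2d\tau\ge c(\ell|a|^2+\ell^3|a'|^2)$ for all vectors $a,a'$. The substitution $\tau=e^r-e^s$ therefore gives
\begin{equation}\label{symbol}
 c(t-s)|a_s|^2+c(t-s)^3|\xi|^2\le\int_s^t|a_r|^2dr\le C(t-s)|\xi|^2 .
\end{equation}
A Gaussian density $q$ with covariance $\Sigma$ satisfies $\|y\cdot\nabla q\|_1^2\le y\cdot\Sigma^{-1}y=\sup_\xi(y\cdot\xi)^2/(\xi\cdot\Sigma\xi)$. Together with \eqref{symbol} and the formula for the density, this yields
\begin{equation}\label{kernel}
 \|D_sq_{s,t}\|_1\le C(t-s)^{-1/2},\qquad|\nabla^jq_{s,t}(z)|\le Ce^{-c|z|^2}\quad\text{for }|z|\ge1,\ j\le2 .
\end{equation}

Define
\[
 (Ph)_t=P_{0,t}h,\qquad(\cT\mu)_t=\int_{[0,t]}P_{s,t}\,\mu(ds),\qquad\cK J=\cT(D\cdot J).
\]
Equations of the form $dw=D\cdot Dw\,dt+\cdots$ are put in Duhamel form by applying the product rule to $s\mapsto\langle w_s,P_{s,t}\varphi\rangle$. All measures $\mu$ below have no atoms in time.

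\begin{lemma}\label{lem-semigroup}
\textup{(a)} We have $\|\cT\mu\|_{\B_2}\le C|\mu|(\cO)$, and $\|\cK J\|_{\B_j}\le C\|J\|_{L^j_tL^1}$ for $j=1,2$.

\textup{(b)} If $h$ is supported in $[0,T]\times B_{R_*}$, then $\|\cT(D\cdot Dh)\|_{\B_2}\le CR^d\|h\|_{L^2(\cO)}$.

\textup{(c)} If $h_k$ and $h_k'$ are progressively measurable and supported in $[0,T]\times B_{R_*}$, then
\[
 \E\Big\|\sum_k\int_0^\cdot P_{s,\cdot}(Dh_k+h_k')\cdot dB_s^k\Big\|_{\B_2}^2\le CR^{2d}\,\E\sum_k\big(\|h_k\|_{L^2(\cO)}^2+\|h_k'\|_{L^2(\cO)}^2\big).
\]
\end{lemma}

\begin{proof}
The operators $P_{s,t}$ are contractions on $H^{-m}$, and $D\cdot D$ is nonpositive there. This gives the bounds in $C_tH^{-m}$. For (c), one uses It\^o's formula for the squared norm and the Burkholder--Davis--Gundy inequality. The rest of (a) follows from \eqref{kernel} and Young's inequality.

For (b), fix $\xi$ and consider the kernel
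\[
 k(t,s)=\one_{\{s<t\}}\,|a_s|^2\exp\Big(-\int_s^t|a_r|^2dr\Big).
\]
Direct integration gives $\int k\,ds\le1$, and \eqref{symbol} gives $\int k\,dt\le C$. By Schur's test and Plancherel's theorem, $\|\cT(D\cdot Dh)\|_{L^2(\cO)}\le C\|h\|_{L^2(\cO)}$. The bound on $\int k\,dt$ also gives $\int_s^T\|P_{s,t}D_sh\|_2^2\,dt\le C\|h\|_2^2$. By It\^o's isometry, this yields the analogue of (c) in $L^2(\cO)$, without the factor $R^{2d}$.

On $B_{2R_*}$ we pass from $L^2$ to $L^1$ by the Cauchy--Schwarz inequality, at the cost of a factor $CR^d$. For $|z|\ge2R_*$ and $j\le2$, \eqref{kernel} gives
\[
 |\nabla^jP_{s,t}h(z)|\le Ce^{-c|z|^2}\|h\|_1\le CR^de^{-c|z|^2}\|h\|_2 .
\]
This bounds the exterior part in (b). It also does so in (c), by It\^o's isometry at each $z$ and Minkowski's inequality.
\end{proof}

\begin{lemma}\label{lem-compact}
Let $j\in\{1,2\}$. The operator $\cK$ maps bounded subsets of $L^j(\cO)$ to relatively compact subsets of $L^j_{\rm loc}(\cO)$. Moreover, suppose that
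\[
 du_n=D\cdot(Du_n+G_n)\,dt+d\mu_n+\sum_kH_{n,k}\cdot dB^k .
\]
Assume that $u_n(0)$ converges in $L^2$ and that $\E\|G_n\|_{L^j(\cO)}+\E|\mu_n|(\cO)+\E\|H_n\|_{L^2(\cO)}^2$ is bounded. If $j=2$, assume also that $\mu_n=0$. Then $(u_n)$ is tight in $L^j_{\rm loc}(\cO)$.
\end{lemma}

\begin{proof}
Consider $\cT$, $\cK$, and $\cT'y(t)=\int_0^t(t-s)^{-3/4}P_{s,t}y_s\,ds$. In each kernel insert a smooth cutoff that vanishes for $t-s\le\tau$ and equals one for $t-s\ge2\tau$. By \eqref{kernel}, this changes the operator by $O(\tau^{1/4})$ in the operator norm of $L^j(\cO)$. The same holds for $\cT$ as a map from measures to $L^1(\cO)$. The truncated operators map bounded sets to bounded subsets of $C^1(\cO)$. Hence all three operators are compact with values in $L^j_{\rm loc}(\cO)$.

By the stochastic Fubini theorem (the factorization method \cite{DZ}), the stochastic convolution of $H_n$ is a constant multiple of $\cT'y_n$, where
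\[
 y_n(s)=\sum_k\int_0^s(s-r)^{-1/4}P_{r,s}H_{n,k}\cdot dB_r^k .
\]
It\^o's isometry shows that $\E\|y_n\|^2_{L^2(\cO)}$ is bounded. Duhamel's formula and Markov's inequality now give tightness.
\end{proof}

\section{The existence of the regularized SPDE}\label{sec-5}

Choose a smooth function $\sigma$ that vanishes on $(-\infty,\frac12]$ and equals $\sqrt\zeta$ on $[1,\infty)$. Put $\sigma_n(\zeta)=n^{-1/2}\sigma(n\zeta)$. Then $\sigma_n$ and $\sigma_n\sigma_n'$ are Lipschitz, $\sigma_n(\zeta)=\sqrt\zeta$ for $\zeta\ge1/n$, and
\begin{equation}\label{sigma-n}
 \sigma_n(\zeta)^2\le C|\zeta|,\qquad|\sigma_n\sigma_n'|\le C
\end{equation}
uniformly in $n$. We also truncate the interaction:
\[
 b_n[f]:=\frac{b[\one_{B_n}f]}{\max\{1,\|\one_{B_n}f\|_1\}} .
\]

\begin{proposition}\label{prop-galerkin}
There is one stochastic basis carrying $B$ and adapted processes $f_n$, $n\ge1$, with the following properties. Each $f_n$ solves \eqref{ito} in the sense of distributions, with $\sigma=\sigma_n$, $b=b_n[f_n]$ and initial datum $f_0$. Moreover $f_n,Df_n\in L^2(\Omega\times\cO)$.
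\end{proposition}

\begin{proof}
Let $\Pi_l$ be the Fourier projection onto $\{|\xi|\le l\}$. It commutes with $D$. Apply it to the initial datum and to the right-hand side of \eqref{ito}. With the Lipschitz function $A_n(\zeta)=\int_0^\zeta(\sigma_n')^2$ we have
\begin{equation}\label{gradient-free}
 F_1\sigma_n'(f)^2Df=D(F_1A_n(f))-2F_2A_n(f).
\end{equation}
So the projected equation is a stochastic differential equation in $\Pi_lL^2$ with locally Lipschitz coefficients of linear growth. Let $f_{n,l}$ be its solution.

The projection can only decrease the quadratic variation. Hence \eqref{cancel} and \eqref{sigma-n} give
\[
 d\|f_{n,l}\|_2^2+\|Df_{n,l}\|_2^2\,dt\le C_*(1+\|f_{n,l}\|_2^2)\,dt+d(\text{local martingale}).
\]
Thus $f_{n,l}$ and $Df_{n,l}$ are bounded in $L^2(\Omega\times\cO)$. By Lemma \ref{lem-compact}, the laws of $((f_{n,l})_{n\ge1},B)$, $l\ge1$, are tight on the Polish space $L^2_{\rm loc}(\cO)^{\mathbb N}\times C([0,T];\R^d)^{\mathbb N}$. By Skorokhod's theorem we may assume almost sure convergence along a subsequence.

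We pass to the limit in the equation tested with $\varphi\in C_c^\infty$. By \eqref{gradient-free}, all derivatives can be moved onto $\Pi_l\varphi$, which converges to $\varphi$ in $H^2$. The nonlinearities $A_n(f)$, $\sigma_n(f)$, $(\sigma_n\sigma_n')(f)$ and $fb_n[f]$ are continuous on $L^2_{\rm loc}(\cO)$ and are bounded by a multiple of $|f|$. So the drift terms and the stochastic integrands converge.

The increments of $B$ after time $t$ are independent of the restrictions of all the processes to $[0,t]$, and this property passes to the limit. Hence the limit of $B$ is a sequence of Brownian motions for the augmented joint filtration. The stochastic integrals converge by \cite[Lemma 2.1]{DGT}. We obtain \eqref{ito} for almost every $t$. Its right-hand side defines a continuous adapted $H^{-1}$-valued version of $f_n$.
\end{proof}

\begin{proposition}\label{prop-apriori}
The process $f_n$ is a solution above level $1/n$ with drift $b_n[f_n]$. Almost surely,
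\begin{equation}\label{moment}
 \sup_t\int|z|f_n(t)\,dz\le CR,\qquad\sup_t\|f_n(t)\wedge e^{-L}\|_1\le CRe^{-L/(2d+1)}\quad(L\ge1).
\end{equation}
Moreover,
\begin{equation}\label{gradient}
 \sup_n\E\Big[\|f_n\|_{L^2(\cO)}^2+\|Df_n\|_{L^2(\cO)}^2+\|Df_n\|_{L^1(\cO)}\Big]\le C_* .
\end{equation}
\end{proposition}

\begin{proof}
Write $f=f_n$. By Lemma \ref{lem-chain}(a), $f\in C_tL^2$, and \eqref{renorm} holds for $S\in\mathscr S_{1/n}$ with $p=\delta_{f=\zeta}|Df|^2$. The same lemma and \eqref{cancel} give
\begin{equation}\label{Gamma}
 \int\Gamma(f)\Big|_0^t+\int_0^t\!\!\int\Gamma''(f)|Df|^2=\frac\eps2\int_0^t\!\!\int\Gamma''(f)\big((\sigma_n\sigma_n')(f)F_2\cdot Df+F_3\sigma_n(f)^2\big)+\text{local martingale}.
\end{equation}

{\bf Nonnegativity.} Choose $\Gamma$ convex, positive on $(-\infty,0)$, and zero on $[0,\infty)$. The right-hand side of \eqref{Gamma} then vanishes, including the martingale. Hence $f\ge0$.

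{\bf Mass and moments.} Choose a smooth function $\ell\ge0$ that vanishes on $B_{R_*}$, with $|z|-R_*-1\le\ell\le|z|$ and $|\nabla\ell|+|\nabla^2\ell|\le C$. For $\lambda\in(0,1)$, the function $\varphi_\lambda=(1+\ell)e^{-\lambda\ell}$ belongs to $H^2$ and satisfies $|\nabla\varphi_\lambda|+|\nabla^2\varphi_\lambda|\le C\varphi_\lambda$. It is constant on the support of the noise, so
\[
 \frac d{dt}\langle f,\varphi_\lambda\rangle=\big\langle f,D\cdot D\varphi_\lambda+b_n[f]\cdot D\varphi_\lambda\big\rangle\le C\langle f,\varphi_\lambda\rangle .
\]
Gronwall's inequality and $\lambda\to0$ give $\langle f_t,1+\ell\rangle\le C$. Next test with $e^{-\lambda\ell}$, whose derivatives are $O(\lambda)$. This gives $\|f_t\|_1=1$, and the first bound in \eqref{moment} follows. Together with $f\in C_tL^2$, it implies $f\in C_tL^1$. For the second bound, use $\|f\wedge e^{-L}\|_1\le Ce^{-L}r^{2d}+CR/r$ with $r=e^{L/(2d+1)}$.

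{\bf Gradient bounds.} For $\alpha,\gamma\in(0,1]$ take $\Gamma''(\zeta)=(|\zeta|+\gamma)^{\alpha-1}$ in \eqref{Gamma}, and integrate the $F_2$ term by parts. By \eqref{sigma-n}, the integral over $z$ on the right-hand side is at most $C_*\alpha^{-1}\int_{B_{R_*}}f^\alpha\le C_*/\alpha$. Also $\Gamma(f_0)\le(f_0+f_0^2)/\alpha$. After stopping and letting $\gamma\to0$, we obtain
\[
 \sup_t\E\int f_t^{1+\alpha}+\E\int_{\{f>0\}}f^{\alpha-1}|Df|^2\le C_*/\alpha .
\]
The choice $\alpha=1$ gives the $L^2$ bounds. For $\alpha=1/(2d+2)$, H\"older's inequality and \eqref{moment} give
\[
 \int f^{1-\alpha}\le\Big(\int(1+|z|)f\Big)^{1-\alpha}\Big(\int(1+|z|)^{-2d-1}\Big)^\alpha\le C_* .
\]
Since $Df=0$ almost everywhere on $\{f=0\}$, the Cauchy--Schwarz inequality gives the $L^1$ bound.
\end{proof}

\section{Passage to the square-root coefficient}\label{sec-6}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
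{\bf Tightness.} Fix $L$. For $n>e^{2L}$, the process $S_L(f_n)$ satisfies \eqref{renorm}. By \eqref{gradient} and Lemma \ref{lem-balance}, Lemma \ref{lem-compact} applies with $j=1$. So $(S_L(f_n))_n$ is tight in $L^1_{\rm loc}(\cO)$. By \eqref{moment}, $\one_{B_\lambda}S_L(f_n)\to f_n$ in $L^1(\cO)$ as $L,\lambda\to\infty$, uniformly in $n$ and $\omega$. Hence $(f_n)$ is tight in $L^1(\cO)$.

{\bf Convergence.} By \eqref{moment}, $\|b_n[f_n]-b[f_n]\|_\infty\le CR/n$. For $n,n'>e^{2L}$, Proposition \ref{prop-compare} and Gronwall's inequality give
\begin{equation}\label{cauchy}
 \sup_t\|f_n-f_{n'}\|_1\le\Big(X_L^{n,n'}+\frac{CR}{n\wedge n'}\|Df_{n'}\|_{L^1(\cO)}\Big)\exp\big(\|V\|_\infty\|Df_{n'}\|_{L^1(\cO)}\big).
\end{equation}
Let $n_j,n_j'\to\infty$. Along a subsequence, $(f_{n_j},f_{n_j'})$ converges in law in $L^1(\cO)^2$ to a pair $(h,h')$. Since $\cV_L$ is bounded and continuous, \eqref{XL} and \eqref{moment} give
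\[
 \limsup_j\E X_L^{n_j,n_j'}\le\frac{C_*}L+C_*\,\E\big[\cV_L(h,h')+\cV_L(h,0)+\cV_L(h',0)\big].
\]
By Lemma \ref{lem-vacuum}, the right-hand side tends to zero as $L\to\infty$. By \eqref{gradient}, $\|Df_{n'}\|_{L^1(\cO)}$ is bounded in probability. So the left-hand side of \eqref{cauchy} tends to zero in probability along the subsequence. The sequences $n_j,n_j'$ were arbitrary. Hence $(f_n)$ is Cauchy in probability in $C_tL^1$. Let $f$ be its limit.

{\bf Identification of the limit.} The process $f$ is adapted and satisfies Definition \ref{def-sol}(1) and \eqref{moment}. It satisfies Definition \ref{def-sol}(2) by \eqref{gradient} and weak lower semicontinuity.

Let $S\in\mathscr S_0$, so that $S\in\mathscr S_{1/n}$ for large $n$. Test \eqref{renorm} for $f_n$ with $\varphi$, use \eqref{noise-split}, and move all derivatives onto $\varphi$. The functions $S$, $S'$, $\zeta S''$, $\Lambda_S$, $\Theta_S$ and $\Xi_S$ are Lipschitz. Thus all terms other than the measure term converge in probability, uniformly in $t$. The measure term therefore converges too, and its limit is continuous in $t$.

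Take a countable dense family of pairs $(\varphi,S'')$ and pass to a subsequence. The kinetic measures $p^n$ then converge vaguely, almost surely, to a Radon measure $p$ without atoms in time, and \eqref{renorm} holds for $(f,p)$. Finally, let $\Psi'\in C_c^\infty((0,\infty))$ and $0\le\chi\in C_c(\cO)$. By weak lower semicontinuity,
\[
 \int\chi|D\Psi(f)|^2\le\liminf_n\int\chi|D\Psi(f_n)|^2=\int\chi\,\Psi'(\zeta)^2\,dp .
\]
Hence $p\ge\delta_{f=\zeta}|Df|^2$, and $f$ is a renormalized kinetic solution.

{\bf Strong solutions.} We have proved weak existence, and Theorem \ref{thm-unique} gives pathwise uniqueness. The measure $p$ is determined by $(f,B)$ through \eqref{renorm}. The Yamada--Watanabe theorem, in the general form \cite[Theorem 1.5]{Ku}, provides a Borel map $\mathcal G^\eps$ such that $\mathcal G^\eps(B)$ is the solution on every stochastic basis.
\end{proof}

\section{An approximate Duhamel formula}\label{sec-7}

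From now on all constants are independent of $\eps$ and $Q$. For $M\ge0$, let $\mathscr U_M$ be the set of progressively measurable $\R^d$-valued fields $g$ with $\|g\|_{L^2(\cO)}^2\le M$ almost surely. For $g\in\mathscr U_M$ put
\[
 f^{\eps,g}:=\mathcal G^\eps\Big(\Big(B^k+\eps^{-1/2}\int_0^\cdot\langle g_s,\mathsf e_k\rangle\,ds\Big)_{k\ge1}\Big),\qquad\hat g:=UQg .
\]
Note that $\|\hat g\|_{L^2(\cO)}^2\le M$. By Girsanov's theorem, $f=f^{\eps,g}$ is a solution under an equivalent measure. So it satisfies Definition \ref{def-sol} and \eqref{moment}, except that the right-hand side of \eqref{renorm} contains the additional term
\begin{equation}\label{control-term}
 -D\cdot\big(S'(f)\sqrt f\,\hat g\big)\,dt+S''(f)\sqrt f\,Df\cdot\hat g\,dt .
\end{equation}

\begin{proposition}\label{prop-duhamel}
Let $g\in\mathscr U_M$ and $f=f^{\eps,g}$. Define $Z$ and $r$ by
\begin{equation}\label{duhamel}
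 Z_t=-\sum_k\int_0^tP_{s,t}D(\sqrt f\,e_k)\cdot dB^k_s,\qquad f=Pf_0-\cK\big(f\,b[f]+\sqrt f\,\hat g\big)+\sqrt\eps\,Z+r .
\end{equation}
Then $\E\|Z\|_{\B_2}^2\le CK$. Moreover, for every $L\ge1$,
\begin{equation}\label{remainder}
 \big(\E\|r\|_{\B_2}^2\big)^{1/2}\le C\Big(\eps KL+\frac{M+\eps K'}L+(1+\sqrt M)R^{2d}e^{-L/(4d+2)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The bound on $Z$ follows from Lemma \ref{lem-semigroup}(c), because $\sum_k\|\sqrt f\,e_k\|_2^2\le\|F_1\|_\infty$.

Let $u=S_L(f)$. We write $S',S'',\Lambda,\Theta,\Xi$ for the corresponding functions evaluated at $f$. By \eqref{moment},
\[
 \sup_t\|f\wedge e^{-L}\|_1\le\varrho:=\min\{1,CRe^{-L/(2d+1)}\}.
\]
Collect the terms of \eqref{renorm} and \eqref{control-term} that are neither divergences nor martingales in the measure
\[
 \nu=-p_L+\Big[S''\sqrt f\,Df\cdot\hat g+\frac\eps2F_3fS''-\frac\eps4(D\cdot F_2)S'\Big]dz\,dt .
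\]
Write Duhamel's formula for $u$, using $F_1D\Lambda=D(F_1\Lambda)-2F_2\Lambda$, and subtract it from \eqref{duhamel}. We obtain $r=r_1+r_2+r_3+\cT\nu$, where
\begin{align*}
 r_1&=f-u-P(f_0-u_0)+\cK\big((f-u)\,b[f]+(1-S')\sqrt f\,\hat g\big),\\
 r_2&=\frac\eps8\,\cT\big(D\cdot D(F_1\Lambda)\big)+\frac\eps4\,\cK\big(F_2(2S'-\Lambda)\big),\\
 r_3&=\sqrt\eps\sum_k\int_0^\cdot P_{s,\cdot}\Big(D\big((\sqrt f-\Theta)e_k\big)-\Xi\,De_k\Big)\cdot dB^k_s .
\end{align*}
We estimate these terms with \eqref{cutoff} and Lemma \ref{lem-semigroup}.

{\bf The truncation error.} Both $f-u$ and $(1-S')^2f$ are at most $f\wedge e^{-L}$. Hence $\|r_1\|_{\B_2}\le C(\varrho+\sqrt{M\varrho})$.

{\bf The It\^o correction.} Since $\Lambda\le2L+\sqrt f$, we have $\|\Lambda\|_{L^2(B_{R_*})}\le CLR^d$ at every time. Hence
\[
 \|r_2\|_{\B_2}\le C\eps LR^{2d}\big(\|F_1\|_\infty+\|F_2\|_\infty\big)\le C\eps KL .
\]

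{\bf The martingale error.} We have $\E\|r_3\|_{\B_2}^2\le C\eps(K+K')R^{2d}e^{-L}$.

{\bf The measure.} By Young's inequality and \eqref{cutoff},
\begin{equation}\label{absorb}
 \int_\cO S''\sqrt f\,|Df|\,|\hat g|\le\frac12\int_\cO S''|Df|^2+\frac12\int_\cO fS''|\hat g|^2\le\frac12\int_\cO S''|Df|^2+\frac ML .
\end{equation}
In particular this integral is finite. So the proof of Lemma \ref{lem-balance} applies, with \eqref{absorb} added to the right-hand side. Since $\int_\cO S''|Df|^2\le p_L(\cO)$, the first term can be absorbed. We find
\[
 |\nu|(\cO)\le C\Big(\varrho+\frac{M+\eps K'}L+\eps K+|\mathsf M_L|\Big),
\]
and $\|\cT\nu\|_{\B_2}$ satisfies the same bound.

It remains to collect the terms. The contributions of $r_3$ and $\mathsf M_L$ are at most a constant times
\[
 \big(\eps(K+K')\big)^{1/2}R^de^{-L/2}\le\frac{\eps(K+K')}L+LR^{2d}e^{-L}.
\]
Also $\varrho\le\sqrt\varrho\le CR^{2d}e^{-L/(4d+2)}$. This proves \eqref{remainder}.
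\end{proof}

\begin{corollary}\label{cor-duhamel}
\textup{(a)} Under \eqref{scale-ldp}, $\sup_{g\in\mathscr U_M}\E\|\sqrt\eps\,Z+r\|_{\B_2}^2\to0$ for every $M$.

\textup{(b)} Under \eqref{scale-clt} and with $g=0$, $\eps^{-1}\E\|r\|_{\B_2}^2\to0$.
\end{corollary}

\begin{proof}
(a) Let $\lambda$ be the quantity in \eqref{scale-ldp}, and take $L=\sqrt\lambda/(\eps K)$. Then
\[
 \eps KL=\lambda^{1/2},\qquad\eps K'/L\le\lambda^{3/2},\qquad L\ge\lambda^{-1/2}\log R .
\]
Since $R\ge2$, every term in \eqref{remainder} tends to zero. So does $\eps K$.

(b) Let $\lambda$ be the quantity in \eqref{scale-clt}, and take $L=\sqrt\lambda/(\sqrt\eps K)$. Then
\[
 \sqrt\eps KL=\lambda^{1/2},\qquad\sqrt\eps K'/L\le\lambda^{3/2},\qquad L\ge\lambda^{-1/2}\log(R/\eps).
\]
Hence the right-hand side of \eqref{remainder}, with $M=0$, is $o(\sqrt\eps)$.
\end{proof}

\section{The skeleton equation and large deviations}\label{sec-8}

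\subsection{Well-posedness of the skeleton equation}
For $g\in L^2(\cO;\R^d)$, the skeleton equation in the original variables is $\partial_tf=\mathscr A(f)-\nabla_v\cdot(\sqrt f\,g)$. In the moving frame it reads
\begin{equation}\label{skeleton}
 \partial_tf=D\cdot(Df-J),\qquad J=f\,b[f]+\sqrt f\,Ug,\qquad f|_{t=0}=f_0 .
\end{equation}
A solution is any $f\in\X$ that satisfies \eqref{skeleton} in the sense of distributions. Equivalently, $f=Pf_0-\cK J$. No regularity or entropy bound is required.

\begin{theorem}\label{thm-skeleton}
For every $g\in L^2(\cO;\R^d)$, equation \eqref{skeleton} has a unique solution $f^g$. With $A=2+\|g_1\|_{L^2(\cO)}^2$, the total variation norm satisfies
\begin{equation}\label{lipschitz}
 \sup_t\|f^{g_1}_t-f^{g_2}_t\|_1\le2\sqrt A\,e^{2AT\|V\|_\infty^2}\,\|g_1-g_2\|_{L^2(\cO)} .
\end{equation}
If $g^j\rightharpoonup g$ weakly in $L^2(\cO)$, then $f^{g^j}\to f^g$ in $\X$.
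\end{theorem}

\begin{proof}[Proof of uniqueness and of \eqref{lipschitz}]
Let $f_1,f_2$ be solutions with fluxes $J_1,J_2$. Since $U$ is unitary, we may write $g_i$ for $Ug_i$. We have $J_i=\sqrt{f_i}\,G_i$, where
\[
 G_i=\one_{\{f_i>0\}}g_i+\sqrt{f_i}\,b[f_i]\in L^2(\cO).
\]
Put $w=f_1-f_2$ and $y=f_1+f_2$. For $\gamma>0$ let $\Phi=\Phi(f_1,f_2)=(w^2+\gamma^2y^2)^{1/2}$. This function is Lipschitz, and it is smooth where $y>0$. Its Hessian is the quadratic form
\begin{equation}\label{hessian}
 \Phi''[X,X]=4\gamma^2\Phi^{-3}\,|f_2X_1-f_1X_2|^2 .
\end{equation}

Denote by a superscript $\kappa$ the convolution in $z$ with a Gaussian of variance $\kappa$. The functions $f_i^\kappa$ are strictly positive, smooth in $z$, and absolutely continuous in $t$. They solve $\partial_tf_i^\kappa=D\cdot(Df_i^\kappa-J_i^\kappa)$, and all terms are integrable. Write $\Phi_\kappa=\Phi(f_1^\kappa,f_2^\kappa)$. Integrate by parts against a spatial cutoff, and use
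\[
 -\Phi''[X,X]+\Phi''[X,X']\le\tfrac14\Phi''[X',X']
\]
with $X=Df^\kappa$ and $X'=J^\kappa$. The cutoff can then be removed, because $\Phi$ is Lipschitz. We obtain
\begin{equation}\label{Phi-ineq}
 \int\Phi_\kappa(t)\,dz\le2\gamma+\int_0^t\!\!\int E_\kappa,\qquad E_\kappa:=\gamma^2\Phi_\kappa^{-3}\,|f_2^\kappa J_1^\kappa-f_1^\kappa J_2^\kappa|^2 .
\end{equation}

Since $\Phi\ge\gamma y$, the Cauchy--Schwarz inequality gives
\[
 E_\kappa\le\frac2\gamma\sum_i\frac{|J_i^\kappa|^2}{f_i^\kappa}\le\frac2\gamma\sum_i\big(|G_i|^2\big)^\kappa .
\]
The right-hand side converges in $L^1(\cO)$, and its limit vanishes on $\{y=0\}$. On $\{y>0\}$, $E_\kappa$ converges almost everywhere. By generalized dominated convergence, $E_\kappa$ converges in $L^1(\cO)$ to
\[
 E=\one_{\{y>0\}}\,\gamma^2\Phi^{-3}f_1f_2\,\Big|\big(\sqrt{f_2}-\sqrt{f_1}\big)g_1+\sqrt{f_1}\,(g_1-g_2)+\sqrt{f_1f_2}\;b[w]\Big|^2 .
\]
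We now use the elementary bounds
\[
 f_1f_2\le\frac{y^2}4,\qquad\big(\sqrt{f_1}-\sqrt{f_2}\big)^2\le\frac{w^2}y,\qquad\gamma yw^2\le\Phi^3,\qquad\gamma^3y^3\le\Phi^3 .
\]
They give
\[
 E\le\gamma|g_1|^2+\frac1\gamma\Big(|g_1-g_2|^2+\frac y2\,|b[w]|^2\Big).
\]
Since $|w|\le\Phi$ and $\int y\,dz=2$, it follows from \eqref{Phi-ineq} that
\[
 \|w_t\|_1\le\gamma A+\frac1\gamma\Big(\|g_1-g_2\|_{L^2(\cO)}^2+\|V\|_\infty^2\int_0^t\|w_s\|_1^2\,ds\Big).
\]
Optimizing in $\gamma$ shows that $\|w_t\|_1^2$ is at most $4A$ times the last bracket. Gronwall's inequality gives \eqref{lipschitz}, and hence uniqueness.
\end{proof}

The remaining assertions follow from a closure property.

\begin{lemma}\label{lem-closure}
Let $f^j\in\X$, and let $g^j\rightharpoonup g$ weakly in $L^2(\cO)$. Put
\[
 J^j=f^jb[f^j]+\sqrt{f^j}\,Ug^j,\qquad y^j=Pf_0-\cK J^j .
\]
If $\|f^j-y^j\|_{\B_2}\to0$, then $f^j$ converges in $\X$ to a solution of \eqref{skeleton} with control $g$.
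\end{lemma}

\begin{proof}
The fluxes $J^j$ are bounded in $L^2_tL^1$. By Lemmas \ref{lem-semigroup} and \ref{lem-compact}, $(y^j)$ is bounded in $L^2_tL^1$ and relatively compact in $L^1_{\rm loc}(\cO)$. Moreover, $\partial_ty^j=D\cdot(Dy^j-J^j)$ is bounded in $L^2_tH^{-m}$.

Let $\varphi_\lambda$ be a standard cutoff between $B_\lambda$ and $B_{2\lambda}$, where $\lambda\ge1$. The equation for $y^j$ gives $\langle y^j_t,\varphi_\lambda\rangle\ge\langle f_0,\varphi_\lambda\rangle-C'/\lambda$, with $C'$ independent of $j,t,\lambda$. Hence
\begin{equation}\label{tails}
 \lim_{\lambda\to\infty}\limsup_{j\to\infty}\ \sup_t f_t^j(B_{2\lambda}^c)=0 .
\end{equation}
So a subsequence of $(f^j)$ converges in $L^1(\cO)$ to some $f$. Since the masses equal one, it also converges in $L^2_tL^1$. The functions $y^j$ have the same limit and are equicontinuous with values in $H^{-m}$. Therefore $f^j\to f$ in $\B_2$, and \eqref{tails} shows that $f\in\X$.

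Now $\sqrt{f^j}\to\sqrt f$ in $L^2(\cO)$ and $b[f^j]\to b[f]$ in $L^2_tL^\infty$. Thus $J^j\rightharpoonup fb[f]+\sqrt f\,Ug$ weakly in $L^1(\cO)$, and $f$ solves \eqref{skeleton}. By uniqueness, the whole sequence converges.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-skeleton}]
Choose any noise that becomes white and satisfies \eqref{scale-ldp}. The example \eqref{example} provides one. Since $Q_\eps^*\to\Id$ strongly,
\begin{equation}\label{weakQ}
 g^j\rightharpoonup g\ \text{ and }\ \eps_j\to0\qquad\text{imply}\qquad Q_{\eps_j}g^j\rightharpoonup g .
\end{equation}
Apply Corollary \ref{cor-duhamel}(a) to the deterministic control $g$. Along some sequence $\eps_j\to0$, the term $\sqrt\eps Z+r$ in \eqref{duhamel} tends to zero in $\B_2$ almost surely. For one such sample, Lemma \ref{lem-closure} applies with controls $Q_{\eps_j}g$ and gives a solution. Weak continuity is the case $f^j=y^j$ of the same lemma.
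\end{proof}

\subsection{The large deviation principle}
We use the criterion of Budhiraja, Dupuis and Maroulas \cite{BDM} in the form given in \cite[Theorem 3.2]{MSZ}. It has two hypotheses, required for every $M$.
\begin{enumerate}
\item[(i)] The map $g\mapsto f^g$ is continuous from $\{\|g\|_{L^2(\cO)}^2\le M\}$, with the weak topology, to $\X$.
\item[(ii)] For every family $g^\eps\in\mathscr U_M$, the distance between $f^{\eps,g^\eps}$ and $f^{g^\eps}$ tends to zero in probability.
\end{enumerate}
Its conclusion is that $\mathcal G^\eps(B)$ satisfies the large deviation principle on $\X$ with speed $1/\eps$ and good rate function
\[
 \tilde I(f)=\inf\big\{\tfrac12\|g\|_{L^2(\cO)}^2:f^g=f\big\}.
\]
By (i), the paths $f^{g^\eps}$ lie in a compact set. So (ii) does not depend on the choice of a compatible metric, and we use the norm of $\B_2$.

\begin{proof}[Proof of Theorem \ref{thm-ldp}]
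Hypothesis (i) is part of Theorem \ref{thm-skeleton}. For (ii), we claim that for every $\eta>0$ there is $\eta'>0$ with the following property. If $\eps\le\eta'$, $\|g\|_{L^2(\cO)}^2\le M$, and $f\in\X$ satisfies
\[
 \big\|f-Pf_0+\cK\big(f\,b[f]+\sqrt f\,UQ_\eps g\big)\big\|_{\B_2}\le\eta',
\]
then $\|f-f^g\|_{\B_2}\le\eta$.

Otherwise there are counterexamples $(\eps_j,g^j,f^j)$ for $\eta'=1/j$, and we may assume that $g^j\rightharpoonup g$. By \eqref{weakQ} and Lemma \ref{lem-closure}, $f^j\to f^g$. By (i), also $f^{g^j}\to f^g$. This is a contradiction. The claim and Corollary \ref{cor-duhamel}(a) give (ii).

So the principle holds on $\X$ with rate function $\tilde I$. By the contraction principle it holds on $C([0,T];\mathscr P)$, with $\tilde I=\infty$ outside $\X$.

It remains to show that $\tilde I=I$. If $\mu=f^g$, take $h=\one_{\{\mu>0\}}\,g/\sqrt\mu$ in \eqref{rate}, in the original variables. This gives $I\le\tilde I$. Conversely, let $(\mu,h)$ be admissible in \eqref{rate}, with finite cost. In the moving frame, $\mu=Pf_0-\cK J$, where $J_t=(b[\mu]+h\circ\theta_t)\mu_t$. The total variation of $J_t$ is integrable in $t$. By \eqref{kernel}, $\cK J\in L^1(\cO)$, so $\mu\in\X$. Thus $\mu$ solves the skeleton equation with control $g=\sqrt\mu\,h$, again in the original variables. By uniqueness $\mu=f^g$. Hence $\tilde I\le I$.
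\end{proof}

\section{Gaussian fluctuations}\label{sec-9}

\subsection{The linearized equation}
Let $\bar f$ be the solution of \eqref{skeleton} with $g=0$. The linearized flux and its adjoint are
\[
 \cM Y=Y\,b[\bar f]+\bar f\,b[Y],\qquad(\cA\psi)_t(z)=b[\bar f]_t(z)\cdot\psi_t(z)+\int V_t(z'-z)\cdot\psi_t(z')\,\bar f_t(z')\,dz' .
\]
At each time, $\cM$ has norm at most $2\|V\|_\infty$ on $L^1$, and $\cA$ has the same bound on $L^\infty$. The adjoint of $-\cK$ is
\[
 (\cH\chi)_s=\int_s^TD_sP_{s,t}\chi_t\,dt .
\]
With the time weights $e^{-\lambda t}$ and $e^{\lambda t}$ respectively, \eqref{kernel} shows that $\cK$ has norm $O(\lambda^{-1/2})$ on $L^j_tL^1$, and that $\cH$ has norm $O(\lambda^{-1/2})$ on $L^j_tL^\infty$, for $1\le j\le\infty$. Hence $\Id+\cK\cM$ is invertible on $L^1(\cO)$, and then on $\B_1$ by Lemma \ref{lem-semigroup}(a). Likewise $\Id-\cH\cA$ is invertible on $L^2_tL^\infty$ and on $L^\infty(\cO)$.

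For $\varphi\in C_b^2(\R^{2d})$ and $t\in[0,T]$, set
\[
 \psi^0_s=\one_{\{s<t\}}D_sP_{s,t}\varphi,\qquad\psi^{t,\varphi}=(\Id-\cH\cA)^{-1}\psi^0 .
\]
The field $\psi^{t,\varphi}$ vanishes for $s>t$. For $s<t$ it equals $D\Phi$, where $\Phi$ is the mild solution of the backward equation $\partial_s\Phi+D\cdot D\Phi+\cA D\Phi=0$ with $\Phi_t=\varphi$. The solution of \eqref{ou} is defined by the corresponding variation-of-constants formula:
\begin{equation}\label{dual-def}
 \langle Y_t,\varphi\rangle=X_t(\varphi):=\int_0^t\big\langle U_s^*\big(\bar f_s^{1/2}\,\psi^{t,\varphi}_s\big),d\cW_s\big\rangle\qquad\text{for all Schwartz functions }\varphi .
\end{equation}
This formula determines a centered Gaussian process. It makes sense for kernels $V$ that are only bounded.

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{thm-clt}]
{\bf Linearization.} Let $Y^\eps=\eps^{-1/2}(f^\eps-\bar f)$. By \eqref{duhamel} with $g=0$,
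\[
 Y^\eps=-\cK\big(\cM Y^\eps+\sqrt\eps\,Y^\eps b[Y^\eps]\big)+Z+\eps^{-1/2}r .
\]
The flux in this formula equals $Y^\eps b[f^\eps]+\bar f\,b[Y^\eps]$. Its $L^1$ norm is at most $2\|V\|_\infty\|Y^\eps\|_1$. The weighted bound on $\cK$, Proposition \ref{prop-duhamel} and Corollary \ref{cor-duhamel}(b) therefore give $\E\|Y^\eps\|_{L^2_tL^1}^2\le CK$ for small $\eps$.

Let $\hat Y^\eps=(\Id+\cK\cM)^{-1}Z$. Then
\begin{equation}\label{linearize}
 \E\|Y^\eps-\hat Y^\eps\|_{\B_1}\le C\sqrt\eps\,\E\|Y^\eps\|_{L^2_tL^1}^2+C\eps^{-1/2}\E\|r\|_{\B_2}\longrightarrow0 ,
\end{equation}
because $\sqrt\eps K\to0$. It remains to find the limit of $\hat Y^\eps$.

{\bf Duality.} For deterministic $\chi\in L^\infty(\cO)$ we have
\begin{equation}\label{fubini}
 \int_0^T\langle Z,\chi\rangle\,dt=\sum_k\int_0^T\big\langle\sqrt{f^\eps}\,e_k,\cH\chi\big\rangle\cdot dB^k .
\end{equation}
For smooth compactly supported $\chi$, this is the stochastic Fubini theorem. It extends by bounded pointwise convergence. Indeed $Z\in L^1(\cO)$, and the right-hand side has quadratic variation at most $\int_\cO f^\eps|\cH\chi|^2$.

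Let $\varphi$ be a Schwartz function and $\psi=\psi^{t,\varphi}$. Pair the identity $\hat Y^\eps=Z-\cK\cM\hat Y^\eps$ with $\cA\psi$, and use $\psi-\cH\cA\psi=\psi^0$. This gives
\[
 \int_0^T\langle\cM\hat Y^\eps,\psi^0\rangle\,ds=\int_0^T\langle Z,\cA\psi\rangle\,ds .
\]
Pairing the same identity with $\varphi$ at time $t$ gives $\langle\hat Y^\eps_t,\varphi\rangle=\langle Z_t,\varphi\rangle+\int_0^T\langle\cM\hat Y^\eps,\psi^0\rangle\,ds$. With \eqref{fubini} and $e_k=UQ_\eps\mathsf e_k$, we conclude that
\begin{equation}\label{dual-eps}
 \langle\hat Y_t^\eps,\varphi\rangle=X_t^\eps(\varphi):=\int_0^t\big\langle Q_\eps^*U_s^*\big(\sqrt{f^\eps_s}\,\psi_s^{t,\varphi}\big),d\cW_s\big\rangle .
\end{equation}

{\bf Convergence.} The processes $X^\eps(\varphi)$ and $X(\varphi)$ are defined for every $\varphi\in C_b^2$. We have
\[
 \E\big\|\sqrt{f^\eps}-\bar f^{1/2}\big\|_{L^2(\cO)}^2\le\E\|f^\eps-\bar f\|_{L^1(\cO)}\le C\sqrt{\eps K}\longrightarrow0 .
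\]
Also $\|Q_\eps^*\|\le1$ and $Q_\eps^*\to\Id$ strongly. By It\^o's isometry, $X_t^\eps(\varphi)\to X_t(\varphi)$ in $L^2(\Omega)$ for every $t$.

For $t<t'$ we have $\|(P_{t,t'}-\Id)\nabla\varphi\|_\infty\le C\|\varphi\|_{C^2}|t'-t|^{1/2}$. Together with $\|\psi^0_s\|_\infty\le C\|\nabla\varphi\|_\infty$, this gives
\[
 \|\psi^{t',\varphi}-\psi^{t,\varphi}\|_{L^2_tL^\infty}\le C\|\varphi\|_{C^2}|t'-t|^{1/2}.
\]
Since $f^\eps$ has mass one, the Burkholder--Davis--Gundy inequality yields
\[
 \E|X^\eps_{t'}(\varphi)-X^\eps_t(\varphi)|^4\le C\|\varphi\|_{C^2}^4|t'-t|^2 .
\]
The same bound holds for $X(\varphi)$. By Kolmogorov's criterion, these processes are bounded in $L^4(\Omega;C^{1/8}([0,T]))$ by $C\|\varphi\|_{C^2}$. Combined with the convergence at fixed times, this gives
\begin{equation}\label{sup-conv}
 \E\sup_t|X_t^\eps(\varphi)-X_t(\varphi)|^2\longrightarrow0,\qquad\E\sup_t|X_t^\eps(\varphi)|^2\le C\|\varphi\|_{C^2}^2 .
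\end{equation}

Finally, let $\varphi_\xi(z)=e^{-i\xi\cdot z}$. By \eqref{dual-eps} and the stochastic Fubini theorem, the Fourier transform of $\hat Y_t^\eps$ is $\xi\mapsto X^\eps_t(\varphi_\xi)$. Taking suprema over rational times, we get
\[
 \E\sup_t\|\hat Y^\eps_t-\hat Y^{\eps'}_t\|_{H^{-m}}^2\le C\int(1+|\xi|)^{-2m}\,\E\sup_t\big|X_t^\eps(\varphi_\xi)-X_t^{\eps'}(\varphi_\xi)\big|^2\,d\xi .
\]
By \eqref{sup-conv}, the integrand tends to zero as $\eps,\eps'\to0$. It is dominated by $C(1+|\xi|)^{4-2m}=C(1+|\xi|)^{-2d-2}$, which is integrable on $\R^{2d}$. Hence $\hat Y^\eps$ converges in $L^2(\Omega;C_tH^{-m})$, and its limit satisfies \eqref{dual-def}. Together with \eqref{linearize}, this proves the theorem.
\end{proof}

\end{document}
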